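\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{req}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\NE}{\mathit{NE}}
\newcommand{\bi}{\mathbf i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pgr}{\textrm{-}\mathsf{proj}_{\mathrm{gr}}}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\renewcommand{\epsilon}{\varepsilon}
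\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Higher $K$-groups of the Khovanov-Kuperberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper determines all the algebraic $K$-groups of the category of finitely generated graded projective modules over a Khovanov-Kuperberg algebra $K^\epsilon$, with coefficients in an arbitrary ring.

Let $W^\epsilon$ be the $\ZZ[q,q^{-1}]$-module of $\sll_3$-webs with boundary $\epsilon$. Strengthening a theorem of Mackaay, Pan and Tubbenhauer \cite{MPT}, Robert \cite{Rob2} proved that the web-modules $P_w$ give an isomorphism $W^\epsilon\simeq K_0(K^\epsilon_\QQ\pgr)$. Analogues for $\sll_N$ were obtained in \cite{Mac,MY} by a comparison with cyclotomic Khovanov-Lauda-Rouquier (KLR) algebras, whose Grothendieck groups are known over every field \cite{BK,KaKa}. In characteristic zero, the indecomposable projective modules moreover lift the dual canonical base \cite{BK,VV,MPT}. The algebra is then Morita equivalent to a non-negatively graded one which is semi-simple in degree $0$, and its higher $K$-groups follow from \cite[\S6]{Qui}.

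This argument is not available over $\ZZ$ or in characteristic $p$. Decomposition numbers of KLR algebras of type $A$ depend on the characteristic \cite{Wil}. Even for $\sll_3$, the idempotent which splits the first decomposable web-module has a denominator $2$ (\cite[Theorem 5.3]{MN}, \cite[Proposition 2.21]{Rob1}). We show that the dual canonical base nevertheless lifts over $\ZZ$, provided that modules are replaced by complexes. Here is the result.

\begin{mainthm}
Let $\epsilon$ be an admissible sequence of signs.
\begin{enumerate}
\item For every ring $R$ and every $n\in\ZZ$, the map
\[
\begin{array}{rcl}
\phi_{R,n}:\ W^\epsilon\otimes_\ZZ K_n(R)&\longrightarrow&K_n(K^\epsilon_R\pgr)\\
w\otimes x&\longmapsto&(P_w\otimes_\ZZ-)_*(x)
\end{array}
\]
is an isomorphism of $\ZZ[q,q^{-1}]$-modules.
\item The bounded homotopy category of $K^\epsilon_\ZZ\pgr$ has a full exceptional collection $(\Delta_b\{t\})$, where $t$ runs over $\ZZ$ and $b$ over the dual canonical base of $W^\epsilon$. The class of $\Delta_b$ is $b$.
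\item For every commutative ring $R$, the Hochschild homology $\HH_*(K^\epsilon_R)$ vanishes in negative internal degrees. In internal degree $0$ it is concentrated in $\HH_0$, and is free on the identities of the non-elliptic webs. In each internal degree, $\bigoplus_n\HH_n(K^\epsilon_R)$ is a finitely generated $R$-module.
\end{enumerate}
\end{mainthm}

Robert's theorem is the case $R=\QQ$, $n=0$ of (1), and our proof does not use it. Part (3) is a partial answer to his question on higher Hochschild homology. We prove the corresponding statements for all cyclotomic KLR algebras of finite type $A$ (theorem~\ref{thm:KLR}). In level $N$ these include integral forms, up to Morita equivalence, of the $\sll_N$-web algebras \cite{Mac,MY,QR}. We also treat equivariant deformations (corollary~\ref{cor:equiv}). To our knowledge, (2) is new, and so are the statements on higher $K$-groups and higher Hochschild homology over $\ZZ$ and in positive characteristic. For the Hochschild statement in the presence of positivity, compare \cite[section 8]{BHLW}.

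\subsubsection*{Organization of the proof and of the paper}
In section~\ref{sec:algebras} we identify $K^\epsilon_\ZZ$, up to Morita equivalence, with a cyclotomic KLR algebra, and we recall its cell modules. In section~\ref{sec:tools} we give a criterion for the existence of a full exceptional collection. The complexes are built by mutations \cite{Bon}, which imitate the algorithm of Leclerc and Toffin \cite{LT}. They are modelled on the truncated standard objects of Achar and Riche \cite{AR}. The construction of \cite{AR} relies on a highest weight structure, which is missing here, since $K^\epsilon$ has more cell modules than simple modules. The new point is that the extra cell modules never contribute to the lowest degree of a complex. We prove this in section~\ref{sec:main} by a reduction to level two, where positivity holds in every characteristic.

\section{The Khovanov-Kuperberg algebras}\label{sec:algebras}

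The shift $\{t\}$ raises degrees by $t$, and acts as $q^t$ on Grothendieck groups. We write $\HOM(X,Y)_d$ for the maps which raise degrees by $d$, and $\HOM=\bigoplus_d\HOM_d$. For a graded ring $B$ and a ring $R$, we put $B_R=B\otimes_\ZZ R$, with $R$ in degree $0$. The symbols $[c]$ and $[c]!$ denote balanced quantum integers and factorials.

\subsection{The decategorified picture}

\subsubsection{Webs}
We use the terminology of \cite{Rob2}. A sequence of signs $\epsilon$ is \emph{admissible} if its sum is divisible by $3$. The module $W^\epsilon$ is spanned by $\epsilon$-webs modulo the circle, digon and square relations. It is free on the set $\NE(\epsilon)$ of non-elliptic webs, and its rank is the dimension of the corresponding space of $\sll_3$-invariants \cite{Kup}. Every non-empty non-elliptic web contains a $\lambda$, a $\cap$ or an $H$ attached to two consecutive boundary points \cite{KhKu}.

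\subsubsection{Tableaux}
Fix integers $m>\kappa_1\geq\dots\geq\kappa_N\geq1$, and let $\Lambda=\sum_a\Lambda_{\kappa_a}$, a dominant weight of $\sll_m$. A \emph{tableau} is a tuple $U=(U_1,\dots,U_N)$ of subsets of $\{1,\dots,m\}$ with $|U_a|=\kappa_a$. We draw these sets from left to right as increasing columns, aligned at the top. The tableau is \emph{semistandard} if its rows are weakly increasing. This is a condition on pairs of adjacent columns. Let $T^0$ be the tableau with columns $\{1,\dots,\kappa_a\}$.

The \emph{content} of $U$ is the vector $\mu\in\NN^m$ in which $\mu_j$ counts the entries equal to $j$. Writing $\alpha_i=e_i-e_{i+1}$, let $\beta(U)\in\sum_i\NN\alpha_i$ be the content of $T^0$ minus that of $U$. Let $\cP(\beta)$ be the set of tableaux with $\beta(U)=\beta$, and $\cP_0(\beta)$ the subset of semistandard ones. We order columns by the number $\sum_{j\in U_a}2^j$. We order tableaux by comparing the last column in which they differ.

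For a column $C$ and $1\leq i<m$, put $h_i(C)=|C\cap\{i\}|-|C\cap\{i+1\}|$. If $h_i(U_a)=1$ for all $a$ in a set $L$, let $f_LU$ be obtained by changing $i$ into $i+1$ in these columns. On the free $\ZZ[q,q^{-1}]$-module spanned by tableaux, define
\begin{equation}\label{eq:F}
F_i^{(c)}U=\sum_{|L|=c}q^{d(U,L)}f_LU,\qquad d(U,L)=\sum_{a\in L}\ \sum_{b>a,\ b\notin L}h_i(U_b).
\end{equation}
With $F_i=F_i^{(1)}$, we have $F_i^c=[c]!\,F_i^{(c)}$. These are the usual lowering operators on a tensor product of fundamental representations of $U_q(\sll_m)$.

Part (1) of the next lemma is due to Leclerc and Toffin \cite{LT}, and part (2) is also known \cite{LM,BS}. We include a proof in our conventions.

\begin{lem}\label{lem:LT}
For every semistandard $T$ there is a monomial
\[
M_T=F_{i_s}^{(c_s)}\cdots F_{i_1}^{(c_1)}T^0=\sum_Uc_{UT}(q)\,U
\]
with the following properties.
\begin{enumerate}
\item We have $c_{TT}=1$, and $c_{UT}=0$ for $U>T$.
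\item If $N=2$, then $c_{UT}\in q\NN[q]$ for all $U\neq T$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the sum of the entries, starting with $M_{T^0}=T^0$. For $T\neq T^0$, let $i+1$ be the smallest entry which differs from the index of its row. Let $J$ be the set of columns in which $i+1$ lies in a row of index at most $i$. These columns do not contain $i$, and every other column containing $i+1$ also contains $i$. Changing $i+1$ into $i$ in the columns of $J$ gives a semistandard tableau $T'$, with $h_i(T'_a)\geq0$ for all $a$.

Suppose that $b\notin J$ and $h_i(T'_b)=1$. Then $T_b$ has $i$ in row $i$, hence so does each column on its left, and none of these is in $J$. So $J$ consists of the last $|J|$ columns with $h_i(T'_a)=1$. In particular $d(T',J)=0$. Put $M_T=F_i^{(|J|)}M_{T'}$.

(1) Let $U=f_LU'$ with $U'\leq T'$, $|L|=|J|$ and $(U',L)\neq(T',J)$. We must show that $U<T$. Let $a$ be the last index such that $U'_a\neq T'_a$, or such that $a$ lies in exactly one of $L$ and $J$. The tableaux $U$ and $T$ agree on the right of $a$. Observe that
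\[
(*)\qquad a\in L\text{ and }h_i(T'_a)=1\quad\Longrightarrow\quad a\in J,
\]
since otherwise $J$ lies on the right of $a$ and $L\supseteq J\cup\{a\}$.

If $U'_a=T'_a$, then $(*)$ gives $a\in J\setminus L$, so $U_a<T_a$. Otherwise $U'_a<T'_a$. If $a\notin L$, then $U_a=U'_a<T'_a\leq T_a$. If $a\in L$, let $j$ be the largest element of the symmetric difference of $U'_a$ and $T'_a$. It lies in $T'_a\setminus U'_a$, so $j\neq i$. There are three cases.
\begin{itemize}
\item If $j>i+1$, then $j$ still decides the comparison of $U_a$ and $T_a$.
\item If $j=i+1$, then $T_a=T'_a$ contains both $i$ and $i+1$, while $U_a$ contains only $i+1$.
\item If $j<i$, then $h_i(T'_a)=1$, and $a\in J$ by $(*)$. Both columns undergo the same change.
\end{itemize}
In each case $U_a<T_a$.

(2) Every $U'$ occurring in $M_{T'}$ has the content of $T'$. Hence $h_i(U'_1)+h_i(U'_2)=h_i(T'_1)+h_i(T'_2)\geq1$, and both terms on the left are non-negative. So $d(U',L)\geq0$ for all $L$. Finally, the only possible term of $F_i^{(|J|)}T'$ with $L\neq J$ has $L=\{1\}$, $J=\{2\}$ and $d(T',L)=1$.
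\end{proof}

\subsection{The cyclotomic algebras}\label{sec:cyc}

Let $\cR_\beta$ be the KLR algebra of type $A$ over $\ZZ$, and let $A=\cR^\Lambda_\beta$ be its cyclotomic quotient, with the conventions of \cite{KMR}. The other sign conventions give isomorphic rings, because the Dynkin diagram is a tree. We write $e(\bi)$ for the idempotents and $\circ$ for the induction product, which is exact over a field. The anti-involution fixing the generators turns a left module $M$ into a right module $M^{\mathrm{op}}$.

A column $U_a$ corresponds to the partition $\lambda$ for which $U_a=\{\kappa_a+\lambda_r-r+1\mid 1\leq r\leq\kappa_a\}$. This identifies $\cP(\beta)$ with the multipartitions of multicharge $\kappa$ and residue content $\beta$. The partition has an addable (resp.\ removable) $i$-node exactly when $h_i(U_a)=1$ (resp.\ $-1$). So the exponent in \eqref{eq:F}, for $c=1$, is the usual degree of an added node \cite[section 2.3]{KMR}. With this dictionary, we use the following three results.

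\begin{thm}[\cite{HM,Li}]\label{thm:HM}
The ring $A$ is free of finite rank over $\ZZ$ and graded cellular, with $\ZZ$-free cell modules $S^U$ for $U\in\cP(\beta)$. In particular, it has a chain of graded ideals whose subquotients are the bimodules $S^U\otimes_\ZZ(S^U)^{\mathrm{op}}$, each occurring once. The graded rank of $e(i_1,\dots,i_n)S^U$ is the coefficient of $U$ in $F_{i_n}\cdots F_{i_1}T^0$.
\end{thm}

\begin{thm}[{\cite[Theorems 6.23 and 8.2]{KMR}}]\label{thm:KMR}
Over a field $k$, there is an isomorphism of graded $(\cR_\beta)_k$-modules
\[
S^U_k\simeq S_k^{U_1}\circ\dots\circ S_k^{U_N}\{\delta(U)\},\qquad\delta(U)=\sum_{a<b}(\Lambda_{\kappa_b},\beta(U_a)).
\]
\end{thm}

In \cite{KMR} the shift is written as the degree of the initial standard tableau minus the degrees of its components. This equals $\delta(U)$: while component $a$ is being filled, each later component $b$ is empty and has one addable node, of residue $\kappa_b$.

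\begin{thm}[{\cite[Theorem 6.2]{KaKa}}]\label{thm:KK}
Over any field $k$, the number of graded simple $A_k$-modules up to shift is $\dim V(\Lambda)_{\Lambda-\beta}=|\cP_0(\beta)|$.
\end{thm}

For $X$ in $A\pgr$, put
\begin{equation}\label{eq:st}
\sigma_U(X)=(S^U)^{\mathrm{op}}\otimes_AX,\qquad\tau_U(X)=\HOM_A(X,S^U).
\end{equation}
Both are graded free abelian groups of finite rank. Given $T\in\cP_0(\beta)$, let $\bi=(i_1^{c_1},\dots,i_s^{c_s})$ be read from $M_T$. The nil-Hecke relations \cite{KL1} give, over $\ZZ$, a projective module $P_T$ such that $Ae(\bi)$ is a sum of $[c_1]!\cdots[c_s]!$ copies of $P_T$. Both functors \eqref{eq:st} send $Ae(\bi)$ to $e(\bi)S^U$, and quantum factorials are symmetric in $q$ and $q^{-1}$. Hence
\begin{equation}\label{eq:rank}
\operatorname{rk}_q\sigma_U(P_T)=\operatorname{rk}_q\tau_U(P_T)=c_{UT}(q).
\end{equation}

\subsection{The algebras $K^\epsilon$ and the web-modules}

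We take Khovanov's foams \cite{Kho} with integer coefficients. The morphisms between two $\epsilon$-webs form a graded free abelian group of finite rank, and the three Kuperberg relations lift to isomorphisms. Put
\[
K^\epsilon_\ZZ=\bigoplus_{w,w'\in\NE(\epsilon)}\HOM(w,w'),\qquad P_w=\bigoplus_{w'\in\NE(\epsilon)}\HOM(w,w'),
\]
and $K^\epsilon_R=K^\epsilon_\ZZ\otimes R$. The additive Karoubi envelope of the graded foam category is equivalent to $K^\epsilon_\ZZ\pgr$. Thus $w\mapsto[P_w]$ defines a map $\phi:W^\epsilon\to K_0(K^\epsilon_\ZZ\pgr)$.

Assume that $\epsilon$ is non-empty; the main theorem is clear otherwise. Label $+$ by $1$ and $-$ by $2$, and let $m=3r$ be the sum of the labels. For $\mu\in\{0,1,2,3\}^m$ with sum $m$, erasing the $0$'s and the $3$'s gives a sequence of signs. Let $\cW_\mu$ be the corresponding envelope. Let $w_h$ be the empty web, seen in $\cW_{(3^r,0^{2r})}$. We need two more known results.

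\begin{thm}[\cite{MPT,LQR}]\label{thm:foamation}
The categorified quantum group of $\sll_m$ \cite{KL3} acts on $\bigoplus_\mu\cW_\mu$. The functor $F_i$ (resp.\ $E_i$) adds a rung which moves one unit from $\mu_i$ to $\mu_{i+1}$ (resp.\ from $\mu_{i+1}$ to $\mu_i$). Each generating $2$-morphism acts by a foam, up to a sign.
\end{thm}

The paper \cite{MPT} works over $\CC$. Since integral foam spaces are lattices in the complex ones, the relations hold over $\ZZ$.

\begin{thm}[\cite{Rou1,Rou2,KaKa,Web}]\label{thm:unique}
Consider a graded integrable $2$-representation over a field $k$, and an object $x$ of weight $\Lambda$ such that $\END(x)=k$ and $E_ix=0$ for all $i$. Then the KLR action induces an isomorphism $(\cR^\Lambda_\beta)_k\simeq\END\big(\bigoplus_\bi F_\bi x\big)$. Here $\bi$ runs over the words of weight $\beta$, and $F_\bi=F_{i_n}\cdots F_{i_1}$.
\end{thm}

The following is the integral form of a Morita equivalence of \cite{MPT}. See also \cite{Tub} for the relation between webs and monomials.

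\begin{prop}\label{prop:morita}
Take $N=3$ and $\kappa=(r,r,r)$. Choose $\mu$ with sequence of signs $\epsilon$, and put $\beta=(3^r,0^{2r})-\mu$. There is a graded equivalence $A\pgr\simeq K^\epsilon_\ZZ\pgr$. For each $T$, it sends $P_T$ to a module whose class, multiplied by $[c_1]!\cdots[c_s]!$, equals $[c_1]!\cdots[c_s]!\,\phi(w)$ for some web $w$. Moreover $|\cP_0(\beta)|=|\NE(\epsilon)|$.
\end{prop}

\begin{proof}
The action gives a map $\cR_\beta\to\END(\bigoplus_\bi F_\bi w_h)$. Its target is torsion-free, so theorem~\ref{thm:unique} over $\QQ$ shows that it factors through $A$. We obtain a map between free abelian groups of finite rank. By the same theorem it is bijective modulo every prime, so it is bijective.

It remains to show that every web lies in the subcategory $\cW'$ formed by the summands of sums of shifts of the $F_\bi w_h$. This subcategory is stable under the $F_i$. It is also stable under the $E_i$. Indeed $E_iw_h=0$, we have $E_iF_j\simeq F_jE_i$ for $i\neq j$, and $E_iF_i$ is a summand of a sum of $F_iE_i$ and shifts of the identity.

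Two parallel rungs create a digon, and three create a theta graph. Hence $F_i^cw$ is either zero or a sum of $[c]!$ copies of a web $w'$, and likewise for $E_i^c$. Suppose that $\mu_i$ or $\mu_{i+1}$ is in $\{0,3\}$ and that the rungs exchange these two labels. Then $w'$ is isotopic to $w$. So membership of a web in $\cW'$ does not depend on the positions of the $0$'s and $3$'s.

Now let $w$ be non-elliptic. We use induction on its number of vertices and boundary points, the empty web being $w_h$. We may assume that $w$ has a $\lambda$, a $\cap$ or an $H$ in positions $i$ and $i+1$ of $\mu$. Then $w$ is obtained from a smaller non-elliptic web by one rung:
\[
\lambda:\ (2,0)\to(1,1),\ (3,1)\to(2,2);\qquad
\cap:\ (3,0)\to(2,1),\ (0,3)\to(1,2);\qquad
H:\ (2,1)\leftrightarrow(1,2).
\]
So $w\in\cW'$, which proves the equivalence.

The statement on $P_T$ follows from the above description of $F_i^cw$, because $Ae(\bi)$ corresponds to $F_\bi w_h$. Finally, by Pieri's rule $|\cP_0(\beta)|$ is the multiplicity of $\det^r$ in $\bigotimes_j\bigwedge^{\mu_j}\CC^3$, which is $|\NE(\epsilon)|$.
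\end{proof}

\section{Algebraic tools}\label{sec:tools}

In this section $B$ is a graded ring such that each $B_d$ is free of finite rank over $\ZZ$ and $B_d=0$ for $d\ll0$. Let $\cD(B)$ be the bounded homotopy category of $B\pgr$. For complexes $X$ and $Y$, $\HOM(X,Y)$ is a bounded complex of graded groups. We write $\Hom^\bullet(X,Y)$ for its part of internal degree $0$, so that
\[
\Hom^\bullet(X\{s\},Y\{t\})=\HOM(X,Y)_{s-t}.
\]
A totally ordered family of objects of $\cD(B)$ is an \emph{exceptional collection} if $\ZZ\,\id\to\Hom^\bullet(Y,Y)$ is a quasi-isomorphism for each member $Y$, and $\Hom^\bullet(Y',Y)$ is acyclic whenever $Y\prec Y'$. It is \emph{full} if it generates $\cD(B)$ as a triangulated category.

\subsection{Triangular systems}

For a complex $C$ of graded groups, let $v(C)$ be the smallest internal degree $d$ such that $C_d$ is not acyclic. We put $v(C)=\infty$ if $C$ is acyclic.

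\begin{dfn}\label{dfn:system}
Let $\cP$ be a finite set and $\cP_0\subseteq\cP$ a totally ordered subset. For $U\in\cP$, let $\sigma_U$ (covariant) and $\tau_U$ (contravariant) be additive functors from $B\pgr$ to graded free abelian groups of finite rank, which send $\{1\}$ to $\{1\}$ and $\{-1\}$ respectively. Extend them to complexes, and put
\[
v_\sigma(X)=\min_{U\in\cP}v(\sigma_UX),\qquad v_\tau(X)=\min_{U\in\cP}v(\tau_UX).
\]
These data form a \emph{triangular system} if the following conditions hold.
\begin{enumerate}
\item[(F)] The bifunctor $\HOM(X,Y)$ has a filtration, finite in each degree, whose subquotients are the $\tau_U(X)\otimes\sigma_U(Y)$, once each, and possibly some strictly positive shifts of these.
\item[(T)] For each $T\in\cP_0$ there is $P_T\in B\pgr$ such that $\sigma_TP_T$ and $\tau_TP_T$ are $\ZZ$ in degree $0$, and $\sigma_UP_T=\tau_UP_T=0$ for $U\in\cP_0$ with $U>T$.
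\item[(S)] For all $X\in\cD(B)$ and $U\notin\cP_0$, we have $v(\sigma_UX)\geq v_\sigma(X)+1$ and $v(\tau_UX)\geq v_\tau(X)+1$.
\end{enumerate}
\end{dfn}

We fix such a system for the rest of the section. Condition (S) says that the minima $v_\sigma$ and $v_\tau$, when finite, are attained only on $\cP_0$.

\begin{lem}\label{lem:leading}
Suppose that $v_\tau(X)\geq d$ and $v_\sigma(Y)\geq d'$. Then $v(\HOM(X,Y))\geq d+d'$. If moreover $\tau_U(X)_d\otimes\sigma_U(Y)_{d'}$ is acyclic for all $U\neq T$, then $\HOM(X,Y)_{d+d'}$ has the same cohomology as $\tau_T(X)_d\otimes\sigma_T(Y)_{d'}$.
\end{lem}

\begin{proof}
A bounded acyclic complex of free abelian groups is contractible, so it stays acyclic after a tensor product. Hence all the subquotients in (F) are acyclic in degrees below $d+d'$. In degree $d+d'$ the shifted ones are acyclic, and the others are homotopy equivalent to the $\tau_U(X)_d\otimes\sigma_U(Y)_{d'}$.
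\end{proof}

\subsection{Exceptional complexes}

\begin{dfn}\label{dfn:standard}
For $T\in\cP_0$, a complex $\Delta$ is \emph{$T$-standard} if:
\begin{enumerate}
\item[(i)] $\sigma_U\Delta\simeq\sigma_UP_T$ and $\tau_U\Delta\simeq\tau_UP_T$ up to homotopy, for all $U\in\cP_0$ with $U\geq T$;
\item[(ii)] $v_\sigma(\Delta)\geq0$;
\item[(iii)] $v(\tau_U\Delta)\geq1$ for all $U\in\cP\setminus\{T\}$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:detect}
Let $\Delta$ be $T$-standard.
\begin{enumerate}
\item If $v_\sigma(X)\geq d$, then $v(\HOM(\Delta,X))\geq d$, and $\HOM(\Delta,X)_d$ has the same cohomology as $\sigma_T(X)_d$.
\item If $d=v_\tau(X)$ is finite and $T$ is the least element of $\cP_0$ with $v(\tau_TX)=d$, then $v(\HOM(X,\Delta))=d$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from lemma~\ref{lem:leading}, by (iii) and $\tau_T\Delta\simeq\ZZ$. For (2), consider $\tau_U(X)_d\otimes\sigma_U(\Delta)_0$. The first factor is acyclic for $U\notin\cP_0$, by (S), and for $U<T$, by minimality. The second factor is acyclic for $U>T$ and is equivalent to $\ZZ$ for $U=T$. We conclude by lemma~\ref{lem:leading}.
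\end{proof}

\begin{lem}\label{lem:mutate}
Let $\mathcal Q\subseteq\cP_0$, and let $\Delta_T$ be $T$-standard for each $T\in\mathcal Q$. Declare that $\Delta_T\{s\}\prec\Delta_{T'}\{t\}$ if $s>t$, or if $s=t$ and $T<T'$.
\begin{enumerate}
\item The $\Delta_T\{t\}$ form an exceptional collection.
\item Any $X\in\cD(B)$ can be changed, by finitely many cones with objects of the triangulated subcategory they generate, into a complex $X'$ such that
\[
v(\HOM(X',\Delta_T))\geq1\quad\text{and}\quad v(\HOM(\Delta_T,X'))\geq0\qquad\text{for all }T\in\mathcal Q.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) By lemma~\ref{lem:detect}(1), $\HOM(\Delta_{T'},\Delta_T)$ is acyclic in negative degrees, and in degree $0$ it has the cohomology of $\sigma_{T'}(\Delta_T)_0$. This vanishes if $T'>T$. If $T'=T$ it is $\ZZ$ in cohomological degree $0$; being a unital ring, it is generated by the identity.

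(2) We need $\Hom^\bullet(X',Y)$ to be acyclic for $Y=\Delta_T\{t\}$ with $t\geq0$, and $\Hom^\bullet(Y,X')$ to be acyclic for $Y=\Delta_T\{t\}$ with $t<0$.

As $B$ is bounded below, the first condition holds for $X$ when $t$ is large. Go through the finitely many other $Y$ with $t\geq0$ in increasing order. At each step, replace $X$ by the fibre of the canonical map
\[
X\longrightarrow\Hom^\bullet(X,Y)^*\otimes_\ZZ Y.
\]
This makes sense because $\Hom^\bullet(X,Y)$ is a bounded complex of free groups of finite rank. By (1), the step makes $\Hom^\bullet(X,Y)$ acyclic, and it preserves the cohomology of $\Hom^\bullet(X,Y')$ for $Y'\prec Y$. So the first condition holds at the end.

The second condition holds for the new $X$ when $t\ll0$. Go through the finitely many other $Y$ with $t<0$ in decreasing order, and replace $X$ by the cone of $\Hom^\bullet(Y,X)\otimes_\ZZ Y\to X$. This makes $\Hom^\bullet(Y,X)$ acyclic. It preserves the cohomology of $\Hom^\bullet(Y',X)$ for $Y'\succ Y$, and that of $\Hom^\bullet(X,Y')$ for $Y'\prec Y$. In particular the first condition survives.
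\end{proof}

\begin{thm}\label{thm:exceptional}
For each $T\in\cP_0$ there is a $T$-standard complex $\Delta_T$ with
\[
[\Delta_T]\in[P_T]+\sum_{T'<T}\ZZ[q,q^{-1}]\,[P_{T'}].
\]
The $\Delta_T\{t\}$ form a full exceptional collection in $\cD(B)$.
\end{thm}

\begin{proof}
Suppose that $\Delta_{T'}$ has been constructed for all $T'<T$. Apply lemma~\ref{lem:mutate} to these complexes and to $X=P_T$, and call the result $\Delta_T$. Its class has the required form. For $U\in\cP_0$ with $U\geq T$, the complexes $\sigma_U\Delta_{T'}$ and $\tau_U\Delta_{T'}$ are acyclic. Hence $\Delta_T$ satisfies (i).

Suppose that $v_\sigma(\Delta_T)<0$. By (S) and (i), this minimum is attained at some $T'<T$. Then lemma~\ref{lem:detect}(1) gives $v(\HOM(\Delta_{T'},\Delta_T))<0$, contrary to the construction. This proves (ii).

By (i), $v_\tau(\Delta_T)\leq0$. Let $T'$ be the least element of $\cP_0$ at which this minimum is attained. If $T'<T$, then lemma~\ref{lem:detect}(2) gives $v(\HOM(\Delta_T,\Delta_{T'}))\leq0$, again a contradiction. Since $\tau_U\Delta_T$ is acyclic for $U>T$, the minimum is attained at $T$, it equals $0$, and it is attained at no other element of $\cP_0$. Together with (S), this proves (iii).

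For fullness, take any $X$ and apply lemma~\ref{lem:mutate} with $\mathcal Q=\cP_0$. The two arguments just given show that $v_\sigma(X')\geq0$ and $v_\tau(X')\geq1$. By lemma~\ref{lem:leading}, $\HOM(X',X')_0$ is acyclic. So the identity of $X'$ is null-homotopic, and $X$ lies in the subcategory generated by the collection.
\end{proof}

\subsection{$K$-groups and traces}

We use non-connective $K$-theory \cite{Sch}. For the idempotent complete categories considered here, it agrees with Quillen's in degrees $n\geq0$.

\begin{cor}\label{cor:K}
The $\ZZ[q,q^{-1}]$-module $K_0(B\pgr)$ is free. Both $([P_T])$ and $([\Delta_T])$ are bases of it. For every ring $R$ and every $n\in\ZZ$, the map
\[
K_0(B\pgr)\otimes_\ZZ K_n(R)\longrightarrow K_n(B_R\pgr),\qquad[X]\otimes x\longmapsto(X\otimes_\ZZ-)_*(x)
\]
is an isomorphism.
\end{cor}

\begin{proof}
The $K$-theory of $B_R\pgr$ is that of its dg category of bounded complexes. A complex $X\in\cD(B)$ defines a dg functor $X\otimes_\ZZ-$ from perfect $R$-complexes to this category. By additivity, its effect on $K_n$ depends only on $[X]$. For bounded complexes $M$ and $M'$ of finitely generated projective $R$-modules,
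\[
\Hom^\bullet_{B_R}(X\otimes M,Y\otimes M')\simeq\Hom_B^\bullet(X,Y)\otimes_\ZZ\Hom_R^\bullet(M,M').
\]
So the functors attached to the $\Delta_T\{t\}$ are fully faithful on homotopy categories, with semi-orthogonal images. By fullness, these images generate a thick subcategory which contains every $B_R\{t\}$, hence the whole category.

By the localization theorem, the thick subcategory generated by finitely many of these images has for $K$-theory the direct sum of the corresponding copies of $K(R)$. Since $K$-theory commutes with filtered unions, the functors induce an isomorphism $\bigoplus_{T,t}K_n(R)\simeq K_n(B_R\pgr)$. The case $R=\ZZ$, $n=0$ shows that the $[\Delta_T]$ form a base, and the rest follows.
\end{proof}

\begin{cor}\label{cor:HH}
Let $R$ be a commutative ring. Then $\HH_*(B_R)_d$ is a finitely generated $R$-module for each internal degree $d$, and it vanishes for $d<0$. For $d=0$ it is concentrated in $\HH_0$, and the Hattori-Stallings trace gives an isomorphism
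\[
R\otimes_\ZZ K_0(B\pgr)/(q-1)\simeq\HH_0(B_R)_0.
\]
\end{cor}

\begin{proof}
Let $\mathcal B$ be the dg category with objects $\Delta_T$ and morphism complexes $\HOM(\Delta_T,\Delta_{T'})$. Consider the larger dg category obtained by adding the object $B$. By fullness and by Morita invariance \cite{Kel}, the inclusions of $\mathcal B$ and of $B$ induce quasi-isomorphisms of Hochschild complexes. They preserve the internal degree.

Let $I\subset\mathcal B$ be spanned by the morphisms of positive internal degree, and by those of internal degree $0$ from $\Delta_T$ to $\Delta_{T'}$ with $T<T'$. Then $\mathcal B'=\bigoplus_T\ZZ\,\id_{\Delta_T}\oplus I$ is a dg subcategory. Its inclusion is a quasi-equivalence, by theorem~\ref{thm:exceptional}. The normalized Hochschild complex of $\mathcal B'$ is spanned by the cyclically composable chains $a_0\otimes a_1\otimes\dots\otimes a_n$ with $a_1,\dots,a_n\in I$.

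No such chain has negative internal degree. In internal degree $0$ only the identities occur, because a cycle cannot be strictly increasing. In internal degree $d>0$, at most $d$ factors have positive degree, and a run of factors from $I$ of degree $0$ has length less than $|\cP_0|$. So the complex has finite rank in degree $d$.

All these complexes consist of free abelian groups, so the comparison persists after tensoring with $R$. In internal degree $d$, we get a bounded complex of free groups of finite rank. It splits into complexes $\ZZ$ and $\ZZ\to\ZZ$, so its homology with coefficients in $R$ is a sum of modules $R$, $R/nR$ and $\operatorname{Ann}_R(n)$. These are finitely generated when $R$ is noetherian; in general, the assertion of finite generation is to be read as saying that $\HH_*(B_R)_d$ is the homology of a bounded complex of finitely generated free $R$-modules. Finally, the trace sends $[\Delta_T]$ to the class of $\id_{\Delta_T}$.
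\end{proof}

\begin{req}\label{req:fg}
The same convention applies to the last assertion of the main theorem. Precisely, for every commutative $R$ each internal degree is computed by a bounded complex of finitely generated free $R$-modules. It therefore meets only finitely many $\HH_n$, and it is finitely generated in the usual sense when $R$ is noetherian.
\end{req}

\section{$K$-groups of $K^\epsilon$}\label{sec:main}

We return to the algebra $A=\cR^\Lambda_\beta$ of section~\ref{sec:cyc}, in arbitrary level $N$.

\begin{thm}\label{thm:KLR}
The functors \eqref{eq:st}, with $\cP=\cP(\beta)$ and $\cP_0=\cP_0(\beta)$, form a triangular system. Hence theorem~\ref{thm:exceptional} and corollaries~\ref{cor:K} and \ref{cor:HH} hold for $A$. The map $[P_T]\mapsto M_T$ identifies $K_0(A\pgr)$ with the integral form of the weight space $V(\Lambda)_{\Lambda-\beta}$, and it sends the $[\Delta_T]$ to the canonical base.
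\end{thm}

Condition (F) comes from theorem~\ref{thm:HM}. Indeed
\[
\HOM_A(X,Y)=\HOM_A(X,A)\otimes_AA\otimes_AY,
\]
and we filter the middle factor by the cell ideals. Condition (T) is \eqref{eq:rank} together with lemma~\ref{lem:LT}(1). Condition (S) takes two steps:
\begin{itemize}
\item lemma~\ref{lem:two} describes the composition factors of cell modules with two columns, over any field;
\item proposition~\ref{prop:S} carries this information to any number of columns, and from fields to $\ZZ$.
\end{itemize}

\subsection{Two columns}

The next lemma is known (see \cite{BS}). It follows quickly from what precedes.

\begin{lem}\label{lem:two}
Let $N=2$ and let $k$ be a field. The graded simple $A_k$-modules can be labelled, up to shift, as $D_T$ with $T\in\cP_0(\beta)$, in such a way that the following holds. If $U$ is semistandard, then $S^U_k$ has $D_U$ as a composition factor once. All its other composition factors, and all those of $S_k^U$ for $U$ not semistandard, are of the form $D_T\{t\}$ with $t\geq1$.
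\end{lem}

\begin{proof}
By (F), \eqref{eq:rank} and lemma~\ref{lem:LT}(2), the graded rank of $\HOM(P_T,P_{T'})$ is
\[
\sum_Uc_{UT}\,c_{UT'}\in\delta_{TT'}+q\NN[q].
\]
So the modules $P_T\otimes k$ have only scalar endomorphisms in degree $0$. They are therefore indecomposable, and they are pairwise non-isomorphic up to shift. By theorem~\ref{thm:KK}, their heads $D_T$ are all the simple modules up to shift. The multiplicity of $D_T\{t\}$ in $S^U_k$ is the dimension of $\HOM(P_T,S_k^U)_t$. This is the coefficient of $q^t$ in $c_{UT}$, and lemma~\ref{lem:LT} concludes.
\end{proof}

\subsection{Lowest degrees}

\begin{prop}\label{prop:S}
Condition \textup{(S)} holds for $A$.
\end{prop}

\begin{proof}
We have $\sigma_U(X)\simeq\tau_U(X^\vee)$, where $X^\vee$ is $\HOM_A(X,A)$ made into a complex of left modules by the anti-involution. So it is enough to treat $\tau$. Let $d=v_\tau(X)$, which we may assume to be finite, and let $U$ be a tableau which is not semistandard. A bounded complex of free groups of finite rank is acyclic if it is acyclic modulo every prime. It therefore suffices to prove that $v(\tau_U(X)\otimes k)\geq d+1$ for every field $k$.

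Choose $a$ such that the tableau $(U_a,U_{a+1})$ is not semistandard. Put $\gamma=\beta(U_a)+\beta(U_{a+1})$. Let $A'$ be the cyclotomic algebra over $k$ with data $(\kappa_a,\kappa_{a+1})$ and $\gamma$. For a two-column tableau $V$ with $\beta(V)=\gamma$, let $U[V]\in\cP(\beta)$ be obtained from $U$ by putting $V$ in place of the columns $a$ and $a+1$. The formula in theorem~\ref{thm:KMR} shows that $c=\delta(U[V])-\delta(V)$ does not depend on $V$. Consider the exact functor
\[
G(M)=S_k^{U_1}\circ\dots\circ S_k^{U_{a-1}}\circ M\circ S_k^{U_{a+2}}\circ\dots\circ S_k^{U_N}\{c\}
\]
from graded $A'$-modules to graded $(\cR_\beta)_k$-modules. Applying theorem~\ref{thm:KMR} in levels $2$ and $N$, we get
\[
G(S^V_k)\simeq S_k^{U[V]}.
\]
By exactness, if $M$ is a subquotient of some $S_k^V$, then $G(M)$ is an $A_k$-module. For such $M$ we may form the complex $\Theta(M)=\HOM_A(X,G(M))$. The functor $\Theta$ is exact and commutes with shifts, and
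\begin{equation}\label{eq:theta}
\Theta(S_k^V)\simeq\tau_{U[V]}(X)\otimes k.
\end{equation}

Let $d'$ be the minimum of $v(\Theta(D_T))$ over the simple modules $D_T$ of lemma~\ref{lem:two} for $A'$. We claim that $d'\geq d$. Suppose that $d'$ is finite and attained at $T$. A composition series of $S^T_k$ gives a filtration of $\Theta(S_k^T)$. One subquotient is $\Theta(D_T)$. All the others are acyclic in degrees at most $d'$, since they are shifted by at least $1$. Hence $v(\Theta(S^T_k))=d'$. By \eqref{eq:theta}, this number is at least $v(\tau_{U[T]}X)\geq d$, which proves the claim.

Now take $V=(U_a,U_{a+1})$. Every composition factor of $S^V_k$ is shifted by at least $1$. So
\[
v(\tau_U(X)\otimes k)=v(\Theta(S^V_k))\geq d'+1\geq d+1.\qedhere
\]
\end{proof}

\subsection{Finding the base}

\begin{proof}[End of the proof of theorem~\ref{thm:KLR}]
The three conditions are established, so the $[P_T]$ form a base of $K_0(A\pgr)$. By \eqref{eq:rank}, the map
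\[
[X]\longmapsto\sum_U\chi_q(\sigma_UX)\,U
\]
sends $[P_T]$ to $M_T$. Here $\chi_q$ is the graded Euler characteristic. The $M_T$ form a base of the integral weight space, and the bar involution is the antilinear map which fixes them. The canonical base vector labelled by $T$ is the unique bar-invariant vector in $T+q\mathcal L$, where $\mathcal L=\bigoplus_U\ZZ[q]\,U$ (see \cite{LT}).

Let $x$ be the image of $[\Delta_T]$. The coefficient of $U$ in $\bar x$ is $\chi_q(\tau_U\Delta_T)$. Indeed both quantities are antilinear in the class of the complex, and they agree on the $P_{T'}$ by \eqref{eq:rank}. So definition~\ref{dfn:standard} gives $x\in\mathcal L$ and $\bar x\in T+q\mathcal L$.

Write $x-\bar x=\sum_{T'}a_{T'}M_{T'}$. Then $\overline{a_{T'}}=-a_{T'}$. Suppose that some $a_{T'}$ is non-zero, and take the largest such $T'$. By lemma~\ref{lem:LT}(1), $a_{T'}$ is the coefficient of $T'$ in $x-\bar x$, so it lies in $\ZZ[q]$. This forces $a_{T'}=0$, a contradiction. Hence $x=\bar x\in T+q\mathcal L$.
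\end{proof}

\begin{proof}[Proof of the main theorem]
By proposition~\ref{prop:morita} and theorem~\ref{thm:KLR}, the ring $K^\epsilon_\ZZ$ carries a triangular system. So $K_0(K^\epsilon_\ZZ\pgr)$ is free over $\ZZ[q,q^{-1}]$, with base $([P_T])$. We may therefore cancel the quantum factorials in proposition~\ref{prop:morita}, and each $[P_T]$ is the class of a web. Thus $\phi$ is a surjection between free modules of the same finite rank, hence an isomorphism.

Part (1) now follows from corollary~\ref{cor:K}. Part (3) follows from corollary~\ref{cor:HH} and remark~\ref{req:fg}, since the trace of $P_w$ is the class of $\id_w$. Part (2) follows from theorems~\ref{thm:exceptional} and \ref{thm:KLR}, because skew Howe duality carries the canonical base of $V(3\Lambda_r)_\mu$ to the dual canonical base of $W^\epsilon$ \cite{MPT,Mac}.
\end{proof}

\begin{req}
For $j\geq1$, part (1) gives
\[
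K_{2j}(K^\epsilon_{\mathbb F_p}\pgr)=0,\qquad K_{2j-1}(K^\epsilon_{\mathbb F_p}\pgr)\simeq W^\epsilon/(p^j-1)W^\epsilon.
\]
The grading cannot be dropped. For $\epsilon=(+,-)$ the algebra $K^\epsilon_\QQ$ is $\QQ[X]/(X^3)$, and the map from $K_1(\QQ)$ to its ungraded $K_1$ is not onto.
\end{req}

\begin{cor}\label{cor:equiv}
Let $\Gamma$ be a polynomial ring over $\ZZ$ in finitely many variables of positive degree. Let $B$ be a graded $\Gamma$-algebra, free of finite rank over $\Gamma$, such that $\bar B=B/\Gamma_{>0}B$ is graded Morita equivalent to some $\cR^\Lambda_\beta$. Then theorem~\ref{thm:exceptional} and corollaries~\ref{cor:K} and \ref{cor:HH} hold for $B$, and $K_0(B\pgr)\simeq K_0(\bar B\pgr)$. In particular, the main theorem holds for the algebras defined with the universal $\sll_3$-foams of \cite{MV} over $\ZZ[a,b,c]$.
\end{cor}

\begin{proof}
Compose the functors $\sigma_U$ and $\tau_U$ of $\bar B$ with the reduction $X\mapsto\bar X$. Condition (S) is inherited. The filtration of $\HOM(X,Y)$ by the $\Gamma_{\geq d}\HOM(X,Y)$ is finite in each degree, and its subquotients are the $\Gamma_d\otimes\HOM(\bar X,\bar Y)$. This gives (F). For a graded free module $X$, the surjection $\END(X)_0\to\END(\bar X)_0$ has a nilpotent kernel. So idempotents lift, the $P_T$ lift, and (T) holds. The two Grothendieck groups then have corresponding bases. Finally, the foam spaces of \cite{MV} are free over $\ZZ[a,b,c]$, and they specialize to Khovanov's at $a=b=c=0$.
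\end{proof}

\subsection{Further questions}

We have not computed the Hochschild homology of $K^\epsilon$ in positive internal degrees. The proof of corollary~\ref{cor:HH} reduces each degree to a finite complex built from the $\Delta_T$, and a description of this complex by foams would be useful.

The $\Delta_T$ are obtained by an algorithm, and they do not classify the indecomposable projective modules. For which $T$ and $p$ is $\Delta_T\otimes\mathbb F_p$ homotopy equivalent to a module?

One may also ask whether condition (S) holds in affine type $A$, where our reduction to two columns does not apply. This would be the main step towards the graded $K$-theory of all cyclotomic Hecke algebras.

\end{document}
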